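\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}
\newenvironment{introthm}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem #1.}]\itshape}{\end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alphabet}{alph}

\title[Single equations in class 2 nilpotent groups]{Single equations in class 2 nilpotent groups, alternating forms and formal languages}
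\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equations in groups, nilpotent groups, local-global principle, bilinear Diophantine equations, EDT0L languages}
\subjclass[2020]{20F10, 20F18, 20F70, 11D09, 68Q45}

\begin{document}

\begin{abstract}
We prove that the solvability of a single equation in a free nilpotent group of class $2$ is decidable, for every rank and any number of variables. The algorithm runs in polynomial time, and an equation has a solution whenever it has one in every finite quotient. We also decide single equations in every finitely generated class $2$ nilpotent group whose commutator subgroup has torsion-free rank at most three. Finally, we show that in free class $2$ nilpotent groups of rank at least three, the Mal'cev normal forms of the solutions to a single equation need not form an EDT0L language.
\end{abstract}

\maketitle

\section{Introduction}

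An equation in a finitely generated nilpotent group becomes a system of polynomial equations in integers once its variables are written in coordinates. Roman'kov \cite{Rom77} reversed this translation to obtain the first undecidability results, and Duchin, Liang and Shapiro \cite{DLS} showed that finite systems of equations are undecidable in every non-abelian free nilpotent group. This directs attention to the \emph{single equation problem}: given one equation, in any number of variables, decide whether it has a solution. By work of Repin \cite{Repin} and Truss \cite{Truss}, even this is undecidable in free nilpotent groups of class $3$ and large rank. Roman'kov \cite{Rom16} also constructed a group of class $2$ in which it is undecidable for the equations $[X,Y]=g$.

On the positive side, Repin \cite{Repin} decided one-variable equations in class $2$, and Truss \cite{Truss} decided two-variable equations in the Heisenberg group. Duchin, Liang and Shapiro solved the single equation problem in class $2$ groups whose commutator subgroup has rank one, by reducing it to one quadratic equation and applying a theorem of Siegel \cite{Siegel}. Levine \cite{LevVirt} extended this to finite extensions of these groups. A commutator subgroup of rank $h$ leads to $h$ simultaneous quadratic equations, and a remark in \cite[Section 2]{DLS} raises the possibility that the systems which arise are special enough to be decidable. As far as we know, this has not been settled for any free class $2$ nilpotent group of rank greater than two.

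A second line of work asks for a description of all solutions. Ciobanu, Diekert and Elder \cite{CDE} showed that solution sets in free groups are EDT0L languages, and the same is true in hyperbolic \cite{CE} and virtually abelian groups \cite{EL}; see the survey \cite{CL}. The starting point for the present paper is Levine's theorem \cite{LevHeis} that one-variable equations in the Heisenberg group have EDT0L solution languages. We ask how far decidability and EDT0L descriptions extend beyond that group.

Let $\cN_r$ be the free class $2$ nilpotent group of rank $r$, so that $\cN_2$ is the Heisenberg group. Our main result is the following.

\begin{introthm}{\ref{free_thm}}
Let $w=1$ be an equation in $\cN_r$, in any number of variables. Then
\begin{enumerate}
\item It has a solution if and only if it has a solution in every finite quotient of $\cN_r$;
\item Its solvability can be decided in time polynomial in $r$ and the length of $w$, with exponents written in binary.
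\end{enumerate}
\end{introthm}

By the results above, the theorem fails for systems, for free nilpotent groups of class $3$, and for arbitrary groups of class $2$. This applies to (1) as well as (2), since (1) implies decidability. To our knowledge the polynomial bound is new even for $r=2$.

An equation in $\cN_r$ amounts to $\binom r2$ quadratic equations in integers, which we treat all at once. We encode the equation by an element $\omega$ of the exterior square of a lattice spanned by the variables and the constants. A solution is a retraction onto the constants that kills $\omega$. Theorem \ref{retraction_thm} shows that one exists exactly when certain integers, read off from the Smith normal form of $\omega$, are coprime.

For groups that are not free, we obtain the following.

\begin{introthm}{\ref{rank_thm}}
Let $G$ be a finitely generated class $2$ nilpotent group, and let $h$ be the torsion-free rank of $G'$. The single equation problem in $G$ is decidable if either
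\begin{enumerate}
\item $h\leq3$; or
\item Every non-zero commutator form of $G$ has rank at least $2h$.
\end{enumerate}
\end{introthm}

Commutator forms are defined in Section \ref{prelim_sec}. Condition (2) holds for a generic commutator map $\Lambda^2\Z^r\to\Z^h$ when $r\geq3h$. The proof rests on an algorithm for systems of alternating bilinear equations (Theorem \ref{bilinear_thm}), which also decides systems of two equations in the Heisenberg group. We do not give a complexity bound for this algorithm, and we leave the case $h=4$ open.

Although single equations are decidable in all of these groups, their solutions need not be EDT0L.

\begin{introthm}{\ref{language_thm}}
Let $G$ be $\cN_r$ with $r\geq3$, or the Heisenberg group over $\Z[\sqrt2]$. There is a single equation in $G$ whose solution language is not EDT0L, with respect to any normal form in which each power $a_i^k$ of a standard generator is represented by the word $a_i^k$.
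\end{introthm}

This covers the Mal'cev normal form and all geodesic normal forms over the standard generators. It is a single-equation analogue of a separation between decidability and EDT0L solutions that has been conjectured for systems in Baumslag--Solitar groups; see \cite{DEHR} and the introduction to \cite{CL}. Where \cite{LevHeis} describes the solutions to one generalised Pell's equation, we show that a certain family of these equations has no common description.

Section \ref{prelim_sec} contains background. We prove a pumping lemma in Section \ref{pump_sec} and apply it to Pell's equations in Section \ref{pell_sec}. Section \ref{retraction_sec} gives the criterion behind the main theorem, and Section \ref{bilinear_sec} treats bilinear equations. The three theorems above are deduced in Section \ref{group_sec}. The main theorem depends only on Sections \ref{prelim_sec}, \ref{retraction_sec} and \ref{group_sec}.

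\begin{ntn}
We use the following conventions.
\begin{enumerate}
\item Commutators are $[g,h]=g^{-1}h^{-1}gh$;
\item A \emph{lattice} is a finitely generated free abelian group, and $M^*$ is the dual of $M$;
\item Endomorphisms of free monoids act on the right, and all other maps act on the left;
\item For a word $w$, we write $|w|_c$ for the number of occurrences of the letter $c$, and $\alphabet(w)$ for the set of letters that occur.
\end{enumerate}
\end{ntn}

\section{Preliminaries}\label{prelim_sec}

\subsection{Nilpotent groups}
Let $G$ be generated by $a_1,\ldots,a_r$, and suppose that $G'$ is central. Let $V$ be the lattice with basis $a_1,\ldots,a_r$. Commutators in $G$ are multiplicative in each argument, so $a_i\wedge a_j\mapsto[a_i,a_j]$ defines a surjection $\kappa\colon\Lambda^2V\to G'$. A \emph{commutator form} of $G$ is an alternating form $(x,y)\mapsto\chi(\kappa(x\wedge y))$, where $\chi\colon G'\to\C$ is a homomorphism.

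For $G=\cN_r$ the map $\kappa$ is an isomorphism, and we identify $\cN_r'$ with $\Lambda^2V$. Each element has a unique \emph{Mal'cev normal form}
\[
a_1^{k_1}\cdots a_r^{k_r}\prod_{i<j}[a_i,a_j]^{k_{ij}}.
\]
A product has coordinates $k_i+k_i'$ and $k_{ij}+k_{ij}'-k_jk_i'$. Reducing all coordinates modulo $q$ therefore gives a finite quotient, which we denote by $\cN_r[q]$.

\subsection{Group equations}
An \emph{equation} in $G$ is an expression $w=1$, where $w$ is a product of powers of the generators $a_j$ and of variables $X_1,\ldots,X_n$. A \emph{solution} is an assignment of elements of $G$ to the variables that makes $w$ trivial. Only the image of $w$ in the free class $2$ nilpotent group on all $n+r$ letters matters. We identify the commutator subgroup of this group with $\Lambda^2M$, where $M=U\oplus V$ and $U$ has basis $X_1,\ldots,X_n$.

A \emph{retraction} is a linear map $\rho\colon M\to V$ that fixes $V$ pointwise. If each $X_i$ is assigned an element with exponent sums $\rho(X_i)$, then $\omega\in\Lambda^2M$ takes the value $\kappa(\rho(\omega))$. Here $\rho$ also denotes the induced map on exterior squares.

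\begin{lem}\label{standard_lem}
In polynomial time, an equation can be brought to the form $X_1^d\,g\,\omega=1$, where $d\geq0$, $g=a_1^{k_1}\cdots a_r^{k_r}$ and $\omega\in\Lambda^2M$, without affecting its solvability in $G$ or in any quotient of $G$.
\end{lem}

\begin{proof}
For $\gamma\in\mathrm{GL}_n(\Z)$, the substitution $X_i\mapsto\prod_jX_j^{\gamma_{ij}}$ is an automorphism of the free class $2$ nilpotent group that fixes the $a_j$. It therefore preserves solvability. The extended Euclidean algorithm provides a $\gamma$ that takes the vector of exponent sums of the variables to $(d,0,\ldots,0)$. Now collect the word using the multiplication formula.
\end{proof}

\subsection{Equations in the ring of integers}
The following two results are used only in Section \ref{bilinear_sec}.

\begin{theorem}[\cite{Siegel}; {\cite[Section 2]{DLS}}]\label{siegel_thm}
It is decidable whether a system consisting of linear equations, polynomial congruences and one quadratic equation has an integer solution.
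\end{theorem}

\begin{theorem}[\cite{AK}]\label{AK_thm}
The first-order theory of the valued field $\Q_p$ is decidable, uniformly in $p$.
\end{theorem}

We also need a well-known form of strong approximation for affine space minus a subset of codimension two (compare \cite{CX}). We include a proof.

\begin{lem}\label{sieve_lem}
Let $F_1,\ldots,F_k\in\Z[t_1,\ldots,t_n]$ have a common zero set $\cZ\subseteq\C^n$ of codimension at least $2$. Let $N\geq1$ and $t^*\in\Z^n$. Suppose that for each prime $p\nmid N$, some $F_i$ takes a value on $\Z^n$ that is not divisible by $p$. Then there is $t\equiv t^*\pmod N$ such that every prime dividing all of the $F_i(t)$ divides $N$.
\end{lem}

\begin{proof}
Congruence classes are Zariski dense, so there is $t^0\equiv t^*\pmod N$ outside $\cZ$. Let $\cP$ be the finite set of primes $p\nmid N$ that divide every $F_i(t^0)$. The lines joining $t^0$ to points of $\cZ$ lie in a proper subvariety. Choose $t^1\equiv t^*\pmod N$ outside this subvariety, such that no $p\in\cP$ divides every $F_i(t^1)$.

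The polynomials $F_i(t^0+u(t^1-t^0))$ have no common complex root, so the ideal they generate in $\Z[u]$ contains an integer $R\neq0$. Choose an integer $u$ that is $1$ modulo the primes in $\cP$ and $0$ modulo the other primes dividing $R$, and put $t=t^0+u(t^1-t^0)$. Suppose that $p\nmid N$ divides every $F_i(t)$. Then $p\mid R$. If $p\in\cP$ then $t\equiv t^1\pmod p$, and otherwise $t\equiv t^0\pmod p$. Both are impossible.
\end{proof}

\subsection{Solution languages}
A \emph{normal form} for $G$ selects one word over a finite generating set and its inverses for each element. The \emph{solution language} of an equation consists of the words $u_1\#\cdots\#u_n$, where the $u_i$ are the normal forms of the entries of a solution.

\subsection{EDT0L languages}
A language $L\subseteq\Sigma^*$ is \emph{EDT0L} if there are a finite alphabet $A\supseteq\Sigma$, a word $u\in A^*$ and a finite automaton with edges labelled by endomorphisms of $A^*$, such that $L$ consists of those words $u\phi_1\cdots\phi_\ell$ that lie in $\Sigma^*$, where $\phi_1,\ldots,\phi_\ell$ label an accepting path. This class is closed under intersection with regular languages and under images by free monoid homomorphisms; see \cite{RS} or \cite[Section 2]{LevHeis}.

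\section{Pumping EDT0L languages}\label{pump_sec}

Pumping a derivation is a standard technique for L-systems \cite{RS}. The feature we need is part (3) below, which we obtain by pumping near the start of the derivation.

\begin{lem}\label{pump_lem}
Let $L\subseteq\Sigma^*$ be EDT0L. There are a constant $C\geq1$ and a non-constant monic polynomial $\chi\in\Z[T]$ such that every $w\in L$ with $|w|>C$ begins a sequence $w=w_0,w_1,\ldots$ in $L$ for which
\begin{enumerate}
\item $|w_n|\to\infty$;
\item For each $\sigma\in\Sigma$, the sequence $|w_n|_\sigma$ satisfies the linear recurrence with characteristic polynomial $\chi$;
\item $C^{-1}|w|_\sigma\leq|w_n|_\sigma\leq C^{n+1}|w|_\sigma$ for all $n$ and $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a derivation $w=u\phi_1\cdots\phi_\ell$. Put $u_t=u\phi_1\cdots\phi_t$ and $\theta_t=\phi_{t+1}\cdots\phi_\ell$. The \emph{type} at time $t$ consists of the current state of the automaton, the set $I=\alphabet(u_t)$, and the sets $J_c=\alphabet(c\theta_t)$ for $c\in A$. Let $k$ be the number of possible types. Call $c$ \emph{live} if $J_c\neq\emptyset$.

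A \emph{loop} for a type is an endomorphism $\psi$ labelling a closed path at its state, such that
\[
\bigcup_{c\in I}\alphabet(c\psi)=I,\qquad\bigcup_{c'\in\alphabet(c\psi)}J_{c'}=J_c\quad\text{for all }c\in A.
\]
Thus $c\psi$ contains a live letter exactly when $c$ is live. The loop is \emph{growing} if, for some $c\in I$, the word $c\psi$ has at least two occurrences of live letters. Fix one growing loop for each type that has one. Let $\chi$ be $T$ times the product of the characteristic polynomials of the matrices $(|c\psi|_{c'})_{c,c'\in A}$ of these loops. Let $D\geq2$ bound the length of the image of a letter under these loops and under the edge labels. Set $C=(|u|+1)D^k$.

Let $W_t$ be the number of occurrences in $u_t$ of letters that are live at time $t$. Then $W_0\leq|u|$, $W_t\leq W_{t+1}\leq DW_t$ and $W_\ell=|w|$. If $|w|>C$, then $W_t$ takes at least $k+1$ distinct values that are at most $C$. So there are times $t<t'$ of the same type with $W_t<W_{t'}\leq C$. The endomorphism $\phi_{t+1}\cdots\phi_{t'}$ is a growing loop for this type. Let $\psi$ be the growing loop that we fixed for it, and define $w_n=u_t\psi^n\theta_t$.

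We have $\alphabet(u_t\psi^n)=I$, so $\alphabet(w_n)=\alphabet(w)$ and $w_n\in L$. The number of occurrences of live letters in $u_t\psi^n$ strictly increases with $n$, which gives (1). Moreover
\[
|w_n|_\sigma=\sum_{c\in I\text{ live}}|u_t\psi^n|_c\,|c\theta_t|_\sigma .
\]
The Cayley--Hamilton theorem gives (2). Finally, $1\leq|u_t\psi^n|_c\leq CD^n$ for each $c$ in this sum, and comparison with the case $n=0$ gives (3).
\end{proof}

\section{A family of Pell's equations}\label{pell_sec}

Let $S$ be the set of triples $(x,y,\mu)$ of positive integers with
\begin{equation}\label{surface_eqn}
\mu(x^2-2y^2)=x+1.
\end{equation}
This is one of the log K3 surfaces studied by Harpaz \cite{Harpaz}. We need only the following elementary facts about it.

\begin{lem}\label{gap_lem}
The set $S$ has the following properties.
\begin{enumerate}
\item There are arbitrarily large $\mu$ that occur in infinitely many triples of $S$;
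\item If $(x,y,\mu)\in S$, then $0<x-y\sqrt2-\frac1{2\mu}\leq\frac3{2\mu x}$;
\item If $(x,y,\mu)$ and $(x',y',\mu)$ are distinct elements of $S$ with $x\leq x'$, then $x'\geq\mu x/3$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take any positive solution to $x^2-2y^2=1$ and set $\mu=x+1$. With this $\mu$ fixed, \eqref{surface_eqn} says that $(2\mu x-1)+2\mu y\sqrt2$ has norm $4\mu+1$. Multiplying by the positive powers of $3+2\sqrt2$ that are congruent to $1$ modulo $2\mu$ gives infinitely many solutions.

For (2), write $u=x+y\sqrt2$ and $v=x-y\sqrt2$. Since $\mu uv=x+1\leq u$, we have $0<v\leq1$. Also $u=2x-v$, so $v-\frac1{2\mu}=\frac{2+v}{2\mu u}$.

For (3), define $u'$ and $v'$ in the same way. The norm $(u'-u)(v'-v)$ is a non-zero integer. But $|u'-u|\leq2x'$, and $|v'-v|\leq3/(2\mu x)$ by (2).
\end{proof}

\begin{proposition}\label{K_prop}
The language
\[
K=\{a^{x_1}b^{x_2}c^{z_1}d^{z_2}\mid x_1,x_2,z_1,z_2\geq1,\ x_1z_2=x_2z_1,\ x_1z_1-2x_2z_2=x_1+1\}
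\]
is not EDT0L.
\end{proposition}

\begin{proof}
The second equation forces $\gcd(x_1,x_2)=1$. The first then makes $(z_1,z_2)$ an integer multiple of $(x_1,x_2)$. So $K=\{a^xb^yc^{\mu x}d^{\mu y}\mid(x,y,\mu)\in S\}$.

Suppose that $K$ is EDT0L. Take $C$ and $\chi$ from Lemma \ref{pump_lem}, and let $D=\deg\chi$. Let $P\geq1$ be divisible by the order of every root of unity that is a root of $\chi$. A sequence that satisfies the recurrence $\chi$ and takes finitely many values is eventually periodic. From the $D$th term on, it is therefore a linear combination of powers of these roots of unity, and has period $P$.

By Lemma \ref{gap_lem}(1), there are $\mu>3C^{4D+P+2}$ and triples $(x^{(j)},y^{(j)},\mu)\in S$ with $x^{(j)}\to\infty$. Pump the corresponding words to obtain triples $(x_n^{(j)},y_n^{(j)},\mu_n^{(j)})\in S$. Lemma \ref{pump_lem}(3), applied to the letters $a$ and $c$, gives
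\begin{equation}\label{compare_eqn}
C^{-1}x^{(j)}\leq x_n^{(j)}\leq C^{n+1}x^{(j)},\qquad C^{-n-2}\mu\leq\mu_n^{(j)}\leq C^{n+2}\mu.
\end{equation}
After passing to a diagonal subsequence, we can assume that for each $n$ the integer $\mu_n^{(j)}$ has a constant value $\mu_n$ for large $j$. By Lemma \ref{gap_lem}(2),
\[
x_n^{(j)}-y_n^{(j)}\sqrt2\longrightarrow\frac1{2\mu_n}\qquad\text{as }j\to\infty.
\]
For each $j$, the left side satisfies the recurrence $\chi$ in $n$. Hence so does $1/\mu_n$. As $\chi$ is monic with integer coefficients, $\mu_0\cdots\mu_{D-1}/\mu_n$ is an integer for every $n$. Thus $1/\mu_n$ takes finitely many values, and $\mu_{n+P}=\mu_n$ for all $n\geq D$.

Fix $j$ so large that $\mu_n^{(j)}=\mu_n$ for all $n<2D+P$. For some $n$ with $D\leq n<2D$, the $n$th and $(n+P)$th triples are distinct. Otherwise the recurrence would make the lengths of the pumped words eventually periodic, contrary to Lemma \ref{pump_lem}(1). These two triples have the same last entry, which is at least $C^{-2D-1}\mu$. By \eqref{compare_eqn}, their first entries differ by a factor of at most $C^{2D+P+1}$. Lemma \ref{gap_lem}(3) now gives $\mu\leq3C^{4D+P+2}$, a contradiction.
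\end{proof}

\section{Alternating forms and retractions}\label{retraction_sec}

Throughout this section, $M$ is a lattice, $V$ is a direct summand, $\pi\colon M\to M/V$ is the quotient map and $\omega\in\Lambda^2M$. We determine when some retraction $M\to V$ kills $\omega$. A bar denotes reduction modulo the prime $p$ under consideration, and we also write $\pi$ for the reduced map.

Let $\hat\omega\colon M^*\to M$ be contraction with $\omega$. It is linear in $\omega$, and $\hat\omega(c)=c(u)v-c(v)u$ when $\omega=u\wedge v$. By the theorem of Frobenius \cite[Chapter IV]{Newman}, we can write
\begin{equation}\label{frobenius_eqn}
\omega=\sum_{i=1}^g\delta_i\,e_i\wedge e_i',\qquad\delta_i>0,\qquad\delta_1\mid\delta_2\mid\cdots\mid\delta_g,
\end{equation}
where the $e_i$ and $e_i'$ form part of a basis of $M$. Set $\delta_{g+1}=0$.

\begin{dfn}
For a power $q>1$ of a prime $p$, let
\[
E_q=E_q(\omega)=\{\bar v\in\bar M\mid(q/p)v\in\hat\omega(M^*)+qM\}.
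\]
\end{dfn}

Suppose that $v_1,v_2,\ldots$ is a basis of $M$ and that $\hat\omega(M^*)$ is spanned by multiples $s_jv_j$. Then $E_q$ is spanned by those $\bar v_j$ for which $q\nmid s_j$. In particular, $E_q$ has as a basis the $\bar e_i$ and $\bar e_i'$ with $q\nmid\delta_i$. We write $\dim E_q=2g_q$. Note that $E_p\subseteq E_{p^2}\subseteq\cdots$, and that $E_p$ is the image of $\hat\omega$ modulo $p$.

Now take any basis $v_j$ provided by the Smith normal form of $\hat\omega$, so that $s_{2i-1}=s_{2i}=\delta_i$ for $i\leq g$ and the other $s_j$ vanish. Let $\Delta_i$ be the greatest common divisor of the $i\times i$ minors of the matrix with columns $\pi(v_1),\ldots,\pi(v_{2i})$. If there are no such minors, let $\Delta_i=0$.

\begin{theorem}\label{retraction_thm}
The following are equivalent:
\begin{enumerate}
\item There is a retraction $\rho\colon M\to V$ with $\rho(\omega)=0$;
\item For each prime power $q$, there is a retraction $\rho$ with $\rho(\omega)\in q\Lambda^2V$;
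\item For each prime power $q$, we have $\dim\pi(E_q)\geq g_q$;
\item $\gcd(\Delta_i,\ \delta_{i+1}/\delta_i)=1$ for $1\leq i\leq g$.
\end{enumerate}
These conditions can be tested in polynomial time.
\end{theorem}

We prove the two substantial implications separately.

\begin{lem}\label{necessary_lem}
If $\rho$ is a retraction and $\rho(\omega)\in q\Lambda^2V$, then $\dim\pi(E_q)\geq g_q$.
\end{lem}

\begin{proof}
Let $\omega_0$ be the sum of the first $g_q$ terms of \eqref{frobenius_eqn}, and let $E$ be spanned by the basis vectors in these terms. Then $\bar E=E_q$ and $\rho(\omega_0)\in q\Lambda^2V$. Let $t$ be the rank of $\rho|_E$ modulo $p$. As $\rho$ fixes $\bar V$, we have $\dim(E_q\cap\bar V)\leq t$. So it is enough to show that $t\leq g_q$.

Work over the localisation $R=\Z_{(p)}$. Composing $\rho$ with a suitable coordinate projection gives a surjection $E\otimes R\to R^t$. Choose a basis of $E\otimes R$ in which this is the projection onto the first $t$ coordinates. In this basis, the upper left $t\times t$ block of the matrix $\Omega$ of $\omega_0$ is divisible by $q$. Choose a matrix $B$ over $R$ such that this block of $\Omega-qB$ is zero.

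Since $q\nmid\delta_i$ for $i\leq g_q$, the entries of $q\Omega^{-1}$ lie in $pR$. Hence $\Omega-qB=\Omega(1-q\Omega^{-1}B)$ is non-singular. A non-singular matrix of size $2g_q$ with a $t\times t$ block of zeros has $t\leq g_q$.
\end{proof}

For the converse, we remove one term of $\omega$ at a time. Call $q$ \emph{critical} if $\dim\pi(E_q)=g_q$, or equivalently if $\dim(E_q\cap\bar V)=g_q$. The next lemma makes a choice that is safe at all critical prime powers simultaneously.

\begin{lem}\label{choice_lem}
Suppose that condition (3) of Theorem \ref{retraction_thm} holds, that $g\geq1$ and that $\delta_1=1$. Then there is $c\in M^*$ such that
\begin{enumerate}
\item[(i)] $\pi(\hat\omega(c))$ is a primitive vector of $M/V$;
\item[(ii)] If $g\geq2$, then for every critical $q$ the form $\bar c$ is non-zero on $E_q\cap\bar V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi=\pi\circ\hat\omega$. Since $\delta_1=1$, every $g_q$ is at least $1$. The image of $\phi$ modulo $p$ is $\pi(E_p)$, which is non-zero by (3). So the first invariant factor of $\phi$ is $1$, and some $c$ satisfies (i). This proves the lemma when $g=1$.

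Suppose that $g\geq2$. Fix a prime $p$. As $q$ runs over the critical powers of $p$, the spaces $E_q\cap\bar V$ are non-zero and nested. A vector space is never the union of two proper subspaces. Hence there is $\bar c\in\bar M^*$ that is not killed by $\phi$, and that is non-zero on all of these spaces. Call such a class \emph{good at $p$}. We need an element of $M^*$ that is good at every prime.

Let $E$ be spanned by all the $e_i$ and $e_i'$, and let $T=E\cap V$. Let $N$ be $\delta_g$ times the order of the torsion subgroup of $M/(E+V)$. If $q$ is a power of a prime $p\nmid N$, then $E_q=\bar E$ and $E_q\cap\bar V=\bar T$, which has dimension $\rk T$. So (3) gives $\rk T\leq g$, and $\rk\phi=2g-\rk T\geq2$.

If $\rk T<g$, no such $q$ is critical, and we let the polynomials $F_i$ be the coordinates of $\phi(c)$. If $\rk T=g$, every such $q$ is critical, and we let the $F_i$ be all products of a coordinate of $\phi(c)$ with a coordinate of $c|_T$. In both cases, $c$ is good at $p\nmid N$ exactly when $p$ does not divide every $F_i(c)$. The common zero set of the $F_i$ is a union of at most two subspaces, each of codimension at least $2$. Apply Lemma \ref{sieve_lem}, with a class modulo $N$ that is good at each prime dividing $N$.
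\end{proof}

\begin{proof}[Proof of Theorem \ref{retraction_thm}]
Clearly (1) implies (2), and Lemma \ref{necessary_lem} shows that (2) implies (3).

We prove that (3) implies (1) by induction on $g$. If $g=0$, any retraction will do. Otherwise, replace $\omega$ by $\omega/\delta_1$. This preserves (3), because each space $E_q(\omega/\delta_1)$ equals $E_{q'}(\omega)$ for a power $q'$ of the same prime. So we can take $c$ as in Lemma \ref{choice_lem}.

The vector $u=\hat\omega(c)$ is primitive, so there is $c'\in M^*$ with $c'(u)=1$. Let $u'=\hat\omega(c')$. Since $\omega$ is alternating, $c(u)=c'(u')=0$ and $c(u')=-1$. Thus
\[
M=\Z u\oplus\Z u'\oplus M_1,\qquad\text{where }M_1=\ker c\cap\ker c'.
\]
The element $\omega_1=\omega-u\wedge u'$ has zero contraction with $c$ and with $c'$, so it lies in $\Lambda^2M_1$. It has rank $2g-2$, and $E_q(\omega)=\langle\bar u,\bar u'\rangle\oplus E_q(\omega_1)$.

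Let $M'=M/\Z u$. As $\pi(u)$ is primitive, $V$ embeds in $M'$ as a direct summand. Let $\pi'\colon M'\to M'/V$ be the quotient map. Let $\omega'$ be the image of $\omega$ in $\Lambda^2M'$, which is also the image of $\omega_1$. A retraction $M'\to V$ that kills $\omega'$ gives a retraction $M\to V$ that kills $\omega$. If $g=1$, then $\omega'=0$ and we are done. So suppose that $g\geq2$. It remains to verify (3) for $\omega'$.

The space $E_q(\omega')$ has dimension $2(g_q-1)$. Its preimage in $\bar M$ is
\[
H_q=\langle\bar u\rangle\oplus E_q(\omega_1)=E_q(\omega)\cap\ker\bar c,
\]
a hyperplane in $E_q(\omega)$. Since $\pi(\bar u)\neq0$, we have $\dim\pi'(E_q(\omega'))=\dim\pi(H_q)-1$. We must therefore show that $\dim\pi(H_q)\geq g_q$. If $q$ is not critical, then $\dim\pi(H_q)\geq\dim\pi(E_q)-1\geq g_q$. If $q$ is critical, then $H_q+(E_q\cap\bar V)=E_q$ by Lemma \ref{choice_lem}(ii), so $\pi(H_q)=\pi(E_q)$ has dimension $g_q$. This completes the induction.

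Next let $1\leq i\leq g$. There is a power $q$ of $p$ with $g_q=i$ exactly when $p$ divides $\delta_{i+1}/\delta_i$. For such $q$, the space $E_q$ is spanned by $\bar v_1,\ldots,\bar v_{2i}$, so $\dim\pi(E_q)\geq i$ exactly when $p\nmid\Delta_i$. Hence (3) and (4) are equivalent.

Finally, the Smith normal form of an integer matrix and its transformation matrices can be computed in polynomial time \cite{KB,Storjohann}. This gives the $\delta_i$ and the $v_j$. It also gives each $\Delta_i$, as the product of the first $i$ invariant factors of a matrix. So (4) can be tested in polynomial time.
\end{proof}

\section{Bilinear equations in the ring of integers}\label{bilinear_sec}

\begin{dfn}
A \emph{bilinear system} consists of integral alternating forms $\beta_1,\ldots,\beta_m$ on $\Z^s$, a vector $b\in\Z^m$, an integer $N\geq1$ and a set $\cC\subseteq(\Z/N)^s\times(\Z/N)^s$. We write $\beta=(\beta_1,\ldots,\beta_m)$. A \emph{solution} is a pair $(x,y)\in\Z^s\times\Z^s$ with $\beta(x,y)=b$ whose reduction modulo $N$ lies in $\cC$.
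\end{dfn}

If the forms are linearly dependent, then either the equations are inconsistent or one of them can be dropped. If the forms have a common radical, we can divide $\Z^s$ by it and replace $\cC$ by its image. If $m=0$, solvability just means that $\cC\neq\emptyset$. We therefore assume that $m\geq1$, that the forms are independent and that they have no common radical. Let $\cB$ be their rational span, and $\cB_\C$ their complex span. Viewing $(x,y)$ as an $s\times2$ matrix, $\SL_2$ acts on the right and preserves $\beta(x,y)$.

Call a vector $x$ \emph{regular} if the linear forms $\beta_i(x,\cdot)$ are independent. The set $\cZ\subseteq\C^s$ of vectors that are not regular is the union of the kernels of the non-zero elements of $\cB_\C$. It is also the common zero set of the $m\times m$ minors $F_i(x)$ of the matrix of $\beta(x,\cdot)$.

A rational pair $(x,y)$ with $\beta(x,y)=b$ is \emph{approximable} if, for every prime $p$, it is a limit of pairs over $\Q_p$ that satisfy the same equations and have regular first vector. This property is invariant under $\SL_2(\Q)$. Indeed, if $x$ is regular, then the first vector of $(x,y)\gamma$ is regular for a dense set of $\gamma\in\SL_2(\Q_p)$.

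We begin with an instance of the standard fibration method: first choose $x$, then solve linear equations for $y$.

\begin{lem}\label{search_lem}
There is an algorithm which, given a system with $\dim\cZ\leq s-2$, either finds a solution or correctly reports that no solution is approximable.
\end{lem}

\begin{proof}
For $(x^*,y^*)\in\cC$ and a prime $p$, consider the following statement:
\begin{itemize}
\item[$(*)$] There is $(x_p,y_p)\in\Z_p^{2s}$, congruent to $(x^*,y^*)$ modulo $N\Z_p$, with $\beta(x_p,y_p)=b$ and $x_p$ regular.
\end{itemize}
We claim that if some $(x^*,y^*)$ satisfies $(*)$ for every $p$, then the system has a solution.

Let $\cP$ consist of the primes dividing $N$ and the primes dividing one fixed non-zero value of one of the $F_i$. Let $p\in\cP$. Since $x_p$ is regular, we can fix $s-m$ coordinates of $y_p$ and solve for the others by Cramer's rule, continuously in $x$. So for every $x$ close enough to $x_p$, there is $y\in y^*+N\Z_p^s$ with $\beta(x,y)=b$. By Lemma \ref{sieve_lem}, there is $x\in\Z^s$ that is congruent to $x^*$ modulo $N$, is this close to $x_p$ for all $p\in\cP$, and makes $\beta(x,\cdot)$ surjective modulo every $p\notin\cP$. The linear system $\beta(x,y^*+Nz)=b$ then has a solution $z$ over every $\Z_p$, and hence over $\Z$. This proves the claim.

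Now run two searches in parallel. The first looks for a solution. The second uses Theorem \ref{AK_thm} to look, for each element of $\cC$, for a prime at which $(*)$ fails. By the claim, one of them ends. If the second ends, there is no approximable solution, since its reduction would satisfy $(*)$ for every $p$.
\end{proof}

For $x\in\Q^s$, let $\Lambda_x=\{\lambda\in\cB\mid\lambda(x,\cdot)=0\}$.

\begin{lem}\label{approx_lem}
Let $(x,y)$ be a rational pair with $\beta(x,y)=b$, and let $e=\dim\Lambda_x/(\Lambda_x\cap\Lambda_y)$. If every non-zero element of $\Lambda_x\otimes\C$ has rank at least $m+e$, then $(x,y)$ is approximable.
\end{lem}

\begin{proof}
Let $d=\dim\Lambda_x$. If $d=0$ then $x$ is regular, so assume that $d\geq1$. The subspaces
\[
V_1=\{v\mid\lambda(v,y)=0\text{ for all }\lambda\in\Lambda_x\},\qquad V_2=\{v\mid\beta(x,v)=0\}
\]
have codimensions $e$ and $m-d$. Each non-zero $\lambda\in\Lambda_x\otimes\C$ therefore has rank at least $d$ as a pairing between $V_1$ and $V_2$. So the complex vectors $v\in V_1$ with $\lambda(v,V_2)=0$ form a subspace of codimension at least $d$ in $V_1$. These subspaces are parametrised by a projective space of dimension $d-1$, so their union is not Zariski dense. Choose a rational $x'\in V_1$ outside it.

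Extend a basis $\lambda_1,\ldots,\lambda_d$ of $\Lambda_x$ to a basis of $\cB$ by adding $\mu_1,\ldots,\mu_{m-d}$. The $m$ linear forms $\lambda_i(x',\cdot)$ and $\mu_j(x,\cdot)$ are independent. Indeed, restricting a relation to $V_2$ shows that it involves no $\lambda_i$, and the $\mu_j(x,\cdot)$ are independent by the definition of $\Lambda_x$. For $t\in\Q_p$, consider the linear system in $y'$
\[
\lambda_i(x',y')=0,\qquad\mu_j(x+tx',y')=\mu_j(x,y).
\]
At $t=0$ it has rank $m$ and the solution $y$. For small $t$ it therefore has a solution $y(t)$, with $y(t)\to y$ as $t\to0$. Since $\lambda_i(x+tx',\cdot)=t\lambda_i(x',\cdot)$, we have $\beta(x+tx',y(t))=b$, and $x+tx'$ is regular for small $t\neq0$.
\end{proof}

When $m\leq3$, only forms of rank two cause difficulty. Let $\Gamma\subseteq\mathbb{P}(\cB_\C)$ be the set of these forms. It is defined by the equation $\lambda\wedge\lambda=0$.

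\begin{lem}\label{cases_lem}
If $m\leq3$, then we can effectively determine one of the following that holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is finite;
\item[(b)] $\Gamma$ contains a line defined over $\Q$;
\item[(c)] $s=4$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of $\lambda\wedge\lambda$ are rational quadratic forms on $\cB$. If they all vanish, then (a) holds for $m=1$ and (b) holds otherwise. If not, compute their greatest common divisor $Q$, which is defined over $\Q$. If $m\leq2$ or $Q$ is constant, then (a) holds. If $m=3$ and $Q$ is linear or a quadratic form of rank one, then (b) holds.

In the remaining case, $\lambda\wedge\lambda=Q(\lambda)\Theta$, where $\Theta\neq0$ and $Q$ has rank at least two. Choose $\lambda_1,\lambda_2\in\cB_\C$ with $Q(\lambda_1)=Q(\lambda_2)=0$ and $Q(\lambda_1+\lambda_2)\neq0$. Then $\Theta$ is a multiple of $\lambda_1\wedge\lambda_2$, and so is the exterior product of four linear forms. Let $v$ lie in their common kernel, which has codimension four. Contracting with $v$ gives $\lambda(v,\cdot)\wedge\lambda=0$ for all $\lambda$. If $Q(\lambda)\neq0$, then $\lambda$ has rank at least four, and this forces $\lambda(v,\cdot)=0$. Such $\lambda$ span $\cB_\C$, and there is no common radical, so $v=0$. Hence $s=4$.
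\end{proof}

\begin{lem}\label{small_lem}
Solvability is decidable for systems with $m\leq3$ in cases (b) and (c).
\end{lem}

\begin{proof}
Case (b). Two rank two forms that span a line in $\Gamma$ have a common linear factor. After changing the basis of $\cB$ and clearing denominators, we have $\beta_1=\ell_0\wedge\ell_1$ and $\beta_2=\ell_0\wedge\ell_2$ for integral linear forms $\ell_i$. Replacing $\cC$ by $\cC\cdot\SL_2(\Z)$ does not affect solvability. Any solution can then be moved by $\SL_2(\Z)$ to one with $\ell_0(y)=0$. The first two equations become
\[
\ell_0(x)\ell_1(y)=b_1,\qquad\ell_0(x)\ell_2(y)=b_2.
\]
If $(b_1,b_2)\neq(0,0)$, there are finitely many possible values of $\ell_0(x)$. Otherwise $\ell_0(x)=0$ or $\ell_1(y)=\ell_2(y)=0$. Each of these alternatives gives linear equations. At most one quadratic equation remains, so Theorem \ref{siegel_thm} applies.

Case (c). Solutions with $x\wedge y=0$ occur only if $b=0$. They have the form $(tu,t'u)$ with $u\in\Z^4$ and $t,t'\in\Z$, so their existence can be checked modulo $N$. Every other solution is $(x',y')T$, where $x',y'$ is a basis of a direct summand of $\Z^4$, $T$ is a non-singular integer matrix, and $\det(T)\beta(x',y')=b$. If $b\neq0$, then $\det T$ divides $b$, and we can choose $x',y'$ so that $T$ is in Hermite normal form. If $b=0$, only the class of $T$ modulo $N$ matters. Either way, we need consider only finitely many $T$.

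It therefore suffices to treat systems in which $\cC$ is a single pair $(x^*,y^*)$, and the coordinates of $x^*\wedge y^*$ generate the unit ideal of $\Z/N$. A solution to such a system gives an element $P=x\wedge y$ of $\Lambda^2\Z^4$ with
\[
\beta(P)=b,\qquad P\equiv x^*\wedge y^*\pmod N,\qquad P\wedge P=0.
\]
Conversely, any such $P$ equals $x\wedge y$ for some integer vectors $x$ and $y$. Modulo $N$, both $(x,y)$ and $(x^*,y^*)$ are bases of $\{v\mid v\wedge P=0\}$, and they differ by an element of $\SL_2(\Z/N)$. Lifting this element to $\SL_2(\Z)$ gives a solution. Since $P\wedge P=0$ is a single quadratic equation, Theorem \ref{siegel_thm} applies again.
\end{proof}

\begin{theorem}\label{bilinear_thm}
Solvability is decidable for bilinear systems such that either
\begin{enumerate}
\item $m\leq3$; or
\item Every non-trivial complex linear combination of $\beta_1,\ldots,\beta_m$ has rank at least $2m$.
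\end{enumerate}
\end{theorem}

\begin{proof}
In case (2), $\dim\cZ\leq(m-1)+(s-2m)\leq s-2$. Every solution is approximable by Lemma \ref{approx_lem}, since $e\leq m$. So Lemma \ref{search_lem} decides solvability.

In case (1), we use recursion on $s$. By Lemmas \ref{cases_lem} and \ref{small_lem}, we can assume that $\Gamma$ is finite. The kernels of its elements have dimension $s-2$. The other non-zero forms have kernels of dimension at most $s-4$, and are parametrised by a variety of dimension at most two. Thus $\dim\cZ\leq s-2$.

We claim that a solution $(x,y)$ is approximable unless $x$ and $y$ both lie in the kernel of one element of $\Gamma$. If $x\wedge y=0$, we can use $\SL_2(\Q)$ to assume that $y=0$. Then $b=0$, and $(x,0)$ is a limit of pairs $(x',0)$ with $x'$ regular. So suppose that $x$ and $y$ span a plane that lies in none of these kernels. Each kernel meets the plane in at most a line. Using $\SL_2(\Q)$, we can assume that no element of $\Gamma$ kills $x$ or $y$, and that $\dim\Lambda_x\leq\dim\Lambda_y$. There is no common radical, so $\dim\Lambda_x\leq m-1\leq2$. If $\dim\Lambda_x=2$, then $m=3$ and $\Lambda_x\cap\Lambda_y\neq0$. Hence $e\leq1$ in Lemma \ref{approx_lem}. Every non-zero element of $\Lambda_x\otimes\C$ has rank at least $4\geq m+e$, and the claim follows.

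Run the algorithm of Lemma \ref{search_lem}. If it does not find a solution, then any solution has both vectors in $\Z^s\cap\ker\lambda$ for some $\lambda\in\Gamma$. The points of $\Gamma$ are algebraic and can be computed, and so can these finitely many direct summands. Each has rank less than $s$, so we can decide the restricted systems recursively.
\end{proof}

\begin{rmk}
For $m=s=5$ and $b=0$, the planes spanned by solutions are the rational points of a linear section of the Grassmannian $\mathrm{Gr}(2,5)$, which is in general a curve of genus one. Taking $N=2$ and letting $\cC$ consist of the independent pairs, an algorithm for $m=5$ would decide whether these curves have rational points.
\end{rmk}

\section{From nilpotent equations to integer equations}\label{group_sec}

We first show how the criterion of Section \ref{retraction_sec} applies in a simple case.

\begin{ex}
The equation $[X_1,X_2]^2[X_3,X_4]^3=[a_1,a_2][a_3,a_4]^k$ in $\cN_4$ asks for a retraction that kills
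\[
\omega=2X_1\wedge X_2+3X_3\wedge X_4-a_1\wedge a_2-k\,a_3\wedge a_4.
\]
If $q>3$, then $E_q$ contains all four variables, so condition (3) of Theorem \ref{retraction_thm} holds at $q$. If $q$ is $2$ or $3$, then $\dim\pi(E_q)=2$, while $g_q$ is $2$ or $3$ according to whether or not $q$ divides $k$. So the equation is solvable exactly when $6\mid k$.
\end{ex}

\begin{theorem}\label{free_thm}
Let $w=1$ be an equation in $\cN_r$, in any number of variables. Then
\begin{enumerate}
\item It has a solution if and only if it has a solution in every finite quotient of $\cN_r$;
\item Its solvability can be decided in time polynomial in $r$ and the length of $w$, with exponents written in binary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{standard_lem}, we can take $w=X_1^da_1^{k_1}\cdots a_r^{k_r}\omega$. If some $k_j\notin d\Z$, the equation has no solution in a suitable finite abelian quotient. Otherwise we can assume that $w=X_1^d\omega$. This is automatic if $d=0$, and if $d>0$ it is achieved by substituting $X_1\prod_ja_j^{-k_j/d}$ for $X_1$ and collecting.

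Case 1: $d=0$. The equation is solvable exactly when some retraction kills $\omega$, and Theorem \ref{retraction_thm} decides this in polynomial time. A solution in $\cN_r[q]$ gives a retraction $\rho$ with $\rho(\omega)\in q\Lambda^2V$. So (1) follows from the equivalence of the first two conditions of that theorem.

Case 2: $d>0$. In any solution, $X_1$ lies in $\cN_r'$. Let $\omega^*$ be obtained from $\omega$ by setting $X_1$ to zero. The equation is solvable exactly when $\rho(\omega^*)\in d\Lambda^2V$ for some retraction $\rho$. Introduce new variables $Y_1,\ldots,Y_r$. Every element of $\Lambda^2V$ has the form $\sum_jy_j\wedge a_j$, so our condition holds exactly when some retraction kills
\[
\omega^*+d\sum_{j=1}^rY_j\wedge a_j.
\]
Theorem \ref{retraction_thm} again gives (2).

For (1), take elements of $\cN_r$ that solve the equation in $\cN_r[d^2]$, and let $\rho$ be the associated retraction. Let $x_i$ and $x_{ij}$ be the coordinates of the value of $X_1$. Then $d^2\mid dx_i$, so $d\mid x_i$. The commutator coordinates of $X_1^d$ are $dx_{ij}-\binom d2x_ix_j$, which are divisible by $d$. Also $\rho(\omega)\equiv\rho(\omega^*)\pmod d$. Hence $\rho(\omega^*)\in d\Lambda^2V$, and the equation is solvable in $\cN_r$.
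\end{proof}

We next turn to groups that need not be free.

\begin{theorem}\label{rank_thm}
Let $G$ be a finitely generated class $2$ nilpotent group, and let $h$ be the torsion-free rank of $G'$. The single equation problem in $G$ is decidable if either
\begin{enumerate}
\item $h\leq3$; or
\item Every non-zero commutator form of $G$ has rank at least $2h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the equation as $X_1^dg\omega=1$, using Lemma \ref{standard_lem}.

Case 1: $d>0$. There are finitely many possibilities for the class of $X_1$ in $G/G'$. For each one, choose a representative $g_1$, so that $g_1^dg\in G'$, and put $X_1=g_1z$ with $z\in G'$. We must decide whether $g_1^dg$ times the value of $\omega$ can be a $d$th power in $G'$. This depends only on the exponent sums of the other variables modulo $d$, so it is a finite check.

Case 2: $d=0$. We can assume that $g\in G'$, as otherwise there is no solution. Change variables so that the component of $\omega$ in $\Lambda^2U$ has the form \eqref{frobenius_eqn}, with $k$ terms. Writing $G'$ additively, the equation becomes
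\[
\sum_{i=1}^k\kappa(\delta_ix_i\wedge y_i+x_i\wedge v_i+u_i\wedge y_i)+\sum_j\kappa(z_j\wedge t_j)=b_0.
\]
Here $x_i,y_i,z_j\in V$ are unknown, while $u_i,v_i,t_j\in V$ and $b_0\in G'$ are given. If $k=0$ this is linear, so assume that $k\geq1$. The second sum ranges over a computable subgroup of $G'$. We remove it by passing to the quotient, which we write as $\Z^m\oplus F$ with $m\leq h$ and $F$ finite. The $F$-component of the equation is a condition on the $x_i$ and $y_i$ modulo $|F|$.

Let $\kappa_0$ be the $\Z^m$-component of $\kappa$, and put $\hat x_i=\delta_ix_i+u_i$ and $\hat y_i=\delta_iy_i+v_i$. After multiplication by $\delta_k$, the $\Z^m$-component of the equation reads
\[
\sum_{i=1}^k\frac{\delta_k}{\delta_i}\,\kappa_0(\hat x_i\wedge\hat y_i)=b
\]
for a computable $b\in\Z^m$. The left side consists of $m$ alternating forms on $V^k$. The integrality of the $x_i$ and $y_i$, together with the $F$-component of the equation, is a condition on $(\hat x,\hat y)$ modulo $\delta_k|F|$. We have obtained a bilinear system. Under (1) it has $m\leq3$. Under (2), each non-trivial complex combination of its forms is a direct sum of non-zero commutator forms, and so has rank at least $2h\geq2m$. Apply Theorem \ref{bilinear_thm}.
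\end{proof}

\begin{rmk}
Let $h\geq1$ and $r\geq3h$. The complex alternating $r\times r$ matrices of rank less than $2h$ form a cone of codimension $\binom{r-2h+2}2\geq h$. A generic subspace of dimension $h$ meets this cone only at zero. So (2) holds for a non-empty Zariski open set of commutator maps $\Lambda^2\Z^r\to\Z^h$.
\end{rmk}

\begin{cor}
The solvability of systems of two equations in the Heisenberg group is decidable.
\end{cor}

\begin{proof}
We can interchange the equations, invert one, or multiply one by the other. Together with changes of variables, this diagonalises the matrix of exponent sums. As in the proof of Theorem \ref{free_thm}, either there is no solution in the abelianisation, or we reach $X_1^{d_1}\omega_1=X_2^{d_2}\omega_2=1$ with $d_i\geq0$. If $d_i>0$, then $X_i$ must be central, and we set it to zero in $\omega_1$ and $\omega_2$. The system is then solvable exactly when some retraction satisfies $\rho(\omega_i)\in d_i\Lambda^2V$ for $i=1,2$.

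Here $V=\Z^2$, so a linear map $\rho\colon M\to V$ is a pair $(x,y)$ of elements of $M^*$. Viewing elements of $\Lambda^2M$ as alternating forms on $M^*$, we have $\rho(\omega_i)=\omega_i(x,y)\,a_1\wedge a_2$. Our conditions are unchanged by composing $\rho$ with an element of $\SL(V)$. So instead of requiring $\rho$ to be a retraction, we can require that $(a_1\wedge a_2)(x,y)=1$. This is a bilinear system with $m\leq3$.
\end{proof}

We finish with solution languages. The \emph{standard generators} of $\cN_r$ are its basis elements. The Heisenberg group over $\Z[\sqrt2]$ consists of the upper unitriangular $3\times3$ matrices over this ring. Its standard generators are the elementary matrices
\[
a_1=E_{12}(1),\qquad a_2=E_{12}(\sqrt2),\qquad a_3=E_{23}(1),\qquad a_4=E_{23}(\sqrt2).
\]
Its commutator subgroup has rank two, so Theorem \ref{rank_thm} applies to it.

\begin{theorem}\label{language_thm}
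Let $G$ be $\cN_r$ with $r\geq3$, or the Heisenberg group over $\Z[\sqrt2]$. There is a single equation in $G$ whose solution language is not EDT0L, with respect to any normal form in which each power $a_i^k$ of a standard generator is represented by the word $a_i^k$.
\end{theorem}

\begin{proof}
In $\cN_r$, take the equation
\[
[X_1,Y_2][Y_1,X_2]\,[Y_1,Z_2][Z_1,Y_2]\,[X_1,Z_1][X_2,Z_2]^{-2}=[X_1a_1,a_3],
\]
with the variables in the order $X_1,X_2,Y_1,Y_2,Z_1,Z_2$. Intersect its solution language with the regular language of words
\[
a_1^{x_1}\#a_1^{-x_2}\#a_2^{y_1}\#a_2^{-y_2}\#a_3^{z_1}\#a_3^{-z_2},\qquad x_i,y_i,z_i\geq1.
\]
Comparing the exponents of $[a_1,a_2]$, $[a_2,a_3]$ and $[a_1,a_3]$, such a word is a solution exactly when
\[
x_1y_2=x_2y_1,\qquad y_1z_2=y_2z_1,\qquad x_1z_1-2x_2z_2=x_1+1.
\]
Positive $y_1,y_2$ satisfying the first two equations exist exactly when $x_1z_2=x_2z_1$. So erasing $\#$ and $a_2^{\pm1}$, and renaming the other four letters, gives the language $K$ of Proposition \ref{K_prop}.

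Over $\Z[\sqrt2]$, take the equation $[X_1X_2^{-1},Z_1Z_2]=[X_1a_1,a_3]$. A word $a_1^{x_1}\#a_2^{x_2}\#a_3^{z_1}\#a_4^{z_2}$ with positive exponents is a solution exactly when
\[
(x_1-x_2\sqrt2)(z_1+z_2\sqrt2)=x_1+1.
\]
The rational and irrational parts of this are the two equations defining $K$. So intersecting with these words, erasing $\#$ and renaming letters again gives $K$.

In both cases, the closure properties of EDT0L languages and Proposition \ref{K_prop} show that the solution language is not EDT0L.
\end{proof}

\end{document}
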